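\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lap}{\Delta}
\newcommand{\tLap}{\widetilde{\Delta}}
\DeclareMathOperator{\Tr}{Tr}

\title{A scalar construction of Li's singular\\ Hermitian Yang-Mills connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang Li found a non-conical Hermitian Yang-Mills connection on a homogeneous reflexive sheaf over $\C^3$. We give a short proof of his theorem, by reducing it to one scalar equation which has an explicit subsolution and an explicit supersolution.
\end{abstract}

At a homogeneous isolated singularity, the tangent cone of a Hermitian Yang-Mills (HYM) connection is dictated by the underlying reflexive sheaf \cite{JSW}\cite{ChenSun}. Li \cite{Li} discovered that this fails at infinity. His example lives on
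\[
E=\ker\big(\underline{\C^3}\xrightarrow{(x,y,z)}\underline{\C}\big),
\]
a sheaf which also carries a non-flat conical HYM connection, coming from the cotangent bundle of $\mathbb{CP}^2$. The example is the local model in his later work on bubbling \cite{Li2}. More recently, Chen \cite{Chen} obtained a smooth non-flat HYM connection on $\C^3$ with flat tangent cone at infinity, by rescaling a degenerating family of stable bundles.

\begin{rmk}
A \emph{HYM metric} on $E$ means a smooth Hermitian metric over $\C^3\setminus\{0\}$ whose Chern connection satisfies $\Lambda F=0$ for the Euclidean K\"ahler form. As in \cite{Li}, a \emph{tangent cone} is a smooth limit of rescalings of the connection, taken outside a set of real codimension at least 4.
\end{rmk}

The aim of this note is an elementary proof of the main result of \cite{Li}:

\begin{thm}[Li]\label{main}
The sheaf $E$ carries a HYM metric whose curvature is locally square integrable on $\C^3$, and whose Chern connection has flat tangent cone at infinity.
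\end{thm}

The only earlier proof we know is Li's. He builds an approximate solution from a monad, and estimates its mean curvature and an associated Newtonian potential. He then corrects it by solving Dirichlet problems for reflexive sheaves, which requires Donaldson's heat flow \cite{Donaldson92} and the blow-up method and interior estimates of Bando and Siu \cite{BandoSiu}. The proof below uses only the classical theory of the scalar Euclidean Laplacian.

Our method is to exploit the rotational symmetry in $(x,y)$. Throughout, we write
\[
s=|x|^2+|y|^2,\qquad \rho=\sqrt{s+|z|^2},\qquad m=s+\rho .
\]
We look for a metric described by a single function $f(s,z)$. The HYM condition becomes one equation for $f$, and the key observation is that \emph{$m$ is a subsolution and $m+s/\sqrt m$ is a supersolution}. A solution trapped between them looks like $\rho$ near the origin, which corresponds to the conical metric. It looks like $s$ in generic directions at infinity, which leads to the flat limit. After proving Theorem \ref{main} in this way, we show that the decay estimates and the uniqueness statement of \cite{Li} can be recovered too (Theorem \ref{refined}).

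Several ideas are borrowed. The choice of $m$ is guided by Li's picture of one-instantons of size $|z|^{1/2}$ along the $z$-axis, and by his way of regularizing $|z|$. The ansatz extends the 't Hooft ansatz in its guise as a Serre construction (see \cite{AtiyahWard} and \cite[Section 3.2]{Hitchin}). Symmetry reductions of instanton equations to scalar equations go back to Witten \cite{Witten}; see also \cite{GarciaPrada}. Removing a singular potential by raising the dimension is a familiar device for equivariant wave maps and Yang-Mills fields, as in \cite{CST}, and monotone iteration is classical \cite{Sattinger}.

\section{An ansatz from the Serre construction}

We first reduce the HYM condition to a scalar equation away from the $z$-axis $L=\{s=0\}$. Let $\Lap=\partial_x\partial_{\bar x}+\partial_y\partial_{\bar y}+\partial_z\partial_{\bar z}$, which is a quarter of the usual Laplacian, and put $\langle\partial g,\partial g'\rangle=\frac14\nabla g\cdot\nabla g'$ for real functions $g,g'$. Thus $\Lap\log s=1/s$ and $\Lap\log\rho=1/\rho^2$. For a positive function $f$ and a vector $v=(v_1,v_2,v_3)$ in a fibre of $E$, define
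\begin{equation}\label{ansatz}
H_f(v,v)=\frac1f\Big(|v|^2+\frac{f^2-\rho^2}{s}\,|v_3|^2\Big).
\end{equation}

\begin{lem}\label{reduction}
Let $f=f(s,z)$ be smooth and positive on $\C^3\setminus L$. Then $H_f$ is a Hermitian metric there, and it satisfies $\Lambda F=0$ if and only if
\begin{equation}\label{scalar}
Q(f):=f\Lap f-|\partial f|^2-\frac{f^2-|z|^2}{s}=0.
\end{equation}
\end{lem}

\begin{proof}
Over $\C^3\setminus L$ the bundle $E$ has the smooth frame
\[
e_1=(-y,x,0),\qquad e_2=(-z\bar x/s,\,-z\bar y/s,\,1),
\]
which satisfies
\[
\bar\partial e_1=0,\qquad \bar\partial e_2=\beta e_1,\qquad \beta=\frac{z(\bar y\,d\bar x-\bar x\,d\bar y)}{s^2}.
\]
In particular $\bar\partial\beta=0$. In this frame $H_f=\text{diag}(e^{-u},e^{u})$, where $u=\log(f/s)$. In the unitary frame $e^{u/2}e_1,\ e^{-u/2}e_2$, the Chern connection is therefore
\begin{equation}\label{connection}
A=\begin{pmatrix} a& b\\ -\bar b&-a\end{pmatrix},\qquad a=\tfrac12(\bar\partial u-\partial u),\qquad b=e^{-u}\beta .
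\end{equation}
Its curvature is trace-free and skew-Hermitian, with
\[
F_{11}=\partial\bar\partial u+\bar b\wedge b,\qquad F_{12}=db+2a\wedge b=e^{u}\,\partial(e^{-2u}\beta).
\]
Now $e^{-2u}\beta=\chi\,(\bar y\,d\bar x-\bar x\,d\bar y)$ for a function $\chi=\chi(s,z)$. So $\Lambda F_{12}$ is a multiple of
\[
\partial_x(\chi\bar y)-\partial_y(\chi\bar x)=(\partial_s\chi)(\bar x\bar y-\bar y\bar x)=0 .
\]
Finally, up to a nonzero constant, $\Lambda F_{11}$ equals
\begin{equation}\label{uequation}
\Lap u+\frac{|z|^2}{s^3}e^{-2u}=\Lap\log f-\frac1s+\frac{|z|^2}{sf^2}=\frac{Q(f)}{f^2},
\end{equation}
which proves the claim.
\end{proof}

\begin{eg}\label{cone}
The function $f=\rho$ solves (\ref{scalar}), and gives the \emph{conical} HYM metric $|v|^2/\rho$. If instead we freeze $z\neq0$ and drop the $z$-derivatives, then $f=s+|z|$ is a solution. In that case $e^u=1+|z|/s$ is the 't Hooft potential of the \emph{one-instanton} of size $|z|^{1/2}$ on $\C^2$.
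\end{eg}

The function $m=s+\rho$ interpolates between these two models. The following computation is the heart of the proof.

\begin{lem}\label{barriers}
The functions $f_-=m$ and $f_+=m+s/\sqrt m$ satisfy $Q(f_-)\geq0\geq Q(f_+)$ on $\C^3\setminus L$.
\end{lem}

\begin{proof}
Direct differentiation gives
\[
\Lap m=2+\frac5{4\rho},\qquad \langle\partial s,\partial m\rangle=s+\frac s{2\rho},\qquad |\partial m|^2=s+\frac s\rho+\frac14 .
\]
Since $m^2-|z|^2=s(s+2\rho+1)$, we obtain
\begin{equation}\label{Qm}
m^2\Lap\log m=s+2\rho+1+\frac s{4\rho},\qquad Q(m)=\frac s{4\rho}\geq0 .
\end{equation}
Put $h=s/\sqrt m$, and expand $Q(m+h)=Q(m)+Q_1+Q_2$, where $Q_1$ is linear and $Q_2$ is quadratic in $h$. By (\ref{Qm}),
\[
Q_2=h^2\Big(\Lap\log h-\frac1s\Big)=-\frac{h^2}2\Lap\log m\leq0 .
\]
For the linear term we use
\[
\frac{\partial h}{h}=\frac{\partial s}s-\frac{\partial m}{2m},\qquad
\frac{\Lap h}h=\frac2s-\frac{\langle\partial s,\partial m\rangle}{sm}-\frac{\Lap m}{2m}+\frac{3|\partial m|^2}{4m^2},
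\]
which give
\[
\begin{split}
Q_1&=m\Lap h+h\Lap m-2\langle\partial m,\partial h\rangle-\frac{2mh}s\\
&=h\Big(\frac{\Lap m}2-\frac{3\langle\partial s,\partial m\rangle}s+\frac{7|\partial m|^2}{4m}\Big)
=h\Big(-2-\frac7{8\rho}+\frac{7|\partial m|^2}{4m}\Big).
\end{split}
\]
From $s\leq\rho^2$ we get $|\partial m|^2\leq m+\frac14\leq m(1+\frac1{4\rho})$ and $\sqrt m\leq\rho+1$. Hence
\[
Q_1\leq-h\Big(\frac14+\frac7{16\rho}\Big)\leq-\frac{h(\rho+1)}{4\rho}\leq-\frac s{4\rho}=-Q(m),
\]
and so $Q(m+h)\leq0$.
\end{proof}

\subsection{Smoothness along the axis}

Both (\ref{ansatz}) and (\ref{scalar}) appear singular along $L$. One substitution cures both:
\[
f=\rho\,e^{s\psi}.
\]
If $\psi\geq0$ is smooth on $\C^3\setminus\{0\}$, then $(f^2-\rho^2)/s=\rho^2(e^{2s\psi}-1)/s$ is smooth and nonnegative. So $H_f$ is a smooth Hermitian metric over all of $\C^3\setminus\{0\}$.

To treat the equation, regard $\C^3=\C^2\times\C$ as a subspace of $\C^5=\C^4\times\C$. Extend $s$ as the squared norm on $\C^4$, and extend $\rho$, $m$, $f_\pm$ by the same formulae as before. On functions of $(s,z)$, the operator $\Lap$ and its analogue $\tLap$ on $\C^5$ are
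\[
\Lap=s\partial_s^2+2\partial_s+\partial_z\partial_{\bar z},\qquad \tLap=s\partial_s^2+4\partial_s+\partial_z\partial_{\bar z},
\]
so that
\begin{equation}\label{shift}
\Lap(s\psi)=2\psi+s\tLap\psi .
\end{equation}
Substituting into (\ref{uequation}) and using $|z|^2=\rho^2-s$, we find for $s>0$
\begin{equation}\label{lifted}
\frac{Q(f)}{sf^2}=\tLap\psi-N(\cdot,\psi),\qquad
N(\cdot,\psi)=\frac{1-2s\psi-e^{-2s\psi}}{s^2}-\frac{1-e^{-2s\psi}}{s\rho^2}.
\end{equation}
Expanding the exponentials shows that the powers of $s$ in the denominators cancel. Thus \emph{$N$ is smooth on $(\C^5\setminus\{0\})\times\R$}. Likewise the functions corresponding to $f_\pm$,
\[
\psi_-=\frac1s\log\Big(1+\frac s\rho\Big),\qquad \psi_+=\frac1s\log\Big(1+\frac{s(1+m^{-1/2})}\rho\Big),
\]
are smooth on $\C^5\setminus\{0\}$, and
\begin{equation}\label{psibound}
0\leq\psi_-\leq\psi_+\leq\rho^{-1}+\rho^{-3/2}.
\end{equation}
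By Lemma \ref{barriers} and continuity, on the whole of $\C^5\setminus\{0\}$ we have
\begin{equation}\label{subsuper}
\tLap\psi_-\geq N(\cdot,\psi_-),\qquad \tLap\psi_+\leq N(\cdot,\psi_+).
\end{equation}

\section{Solving for the HYM metric}

We now solve the scalar equation between the two barriers. By \emph{interior estimates} we mean the following consequence of the $W^{2,p}$ and Schauder estimates \cite{GT}. If $\phi$ solves $\Lap\phi=\Phi(\cdot,\phi)$ on a Euclidean domain, with $\Phi$ smooth, then bounds on $|\phi|$ and on $\Phi$ and its derivatives control every derivative of $\phi$ on compact subsets.

\begin{thm}\label{existence}
The equation $\tLap\psi=N(\cdot,\psi)$ has a smooth $U(4)$-invariant solution on $\C^5\setminus\{0\}$ with $\psi_-\leq\psi\leq\psi_+$. The restriction of $f=\rho e^{s\psi}$ to $\C^3\setminus\{0\}$ satisfies
\begin{equation}\label{trapped}
m\leq f\leq m+\frac s{\sqrt m},
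\end{equation}
and $H=H_f$ is a HYM metric on $E$.
\end{thm}

\begin{proof}
On the shell $\Omega_j=\{1/j<\rho<j\}\subset\C^5$, choose $K>0$ so that $N(\cdot,t)-Kt$ is decreasing in $t$ for $0\leq t\leq\sup_{\Omega_j}\psi_+$. Starting from $\psi^0=\psi_-$, solve the linear problems
\[
(\tLap-K)\psi^{n+1}=N(\cdot,\psi^n)-K\psi^n\ \text{ in }\Omega_j,\qquad \psi^{n+1}=\psi_-\ \text{ on }\partial\Omega_j .
\]
Each $\psi^n$ is $U(4)$-invariant, by uniqueness. By (\ref{subsuper}), the maximum principle and induction, $\psi_-\leq\psi^n\leq\psi^{n+1}\leq\psi_+$. The limit in $n$ is a bounded distributional solution on $\Omega_j$, hence a smooth one. These solutions all lie between $\psi_-$ and $\psi_+$, so by interior estimates a subsequence converges in $C^\infty_{loc}(\C^5\setminus\{0\})$ as $j\to\infty$. This gives $\psi$.

The restriction of $\psi$ to $\C^3\setminus\{0\}$ is smooth and nonnegative, so $H$ is a smooth metric. By (\ref{lifted}) and Lemma \ref{reduction}, $\Lambda F_H$ vanishes off $L$, and hence on $\C^3\setminus\{0\}$ by continuity.
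\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We examine $H$ under the dilations $\vec x\mapsto\lambda\vec x$, which preserve $E\subset\underline{\C^3}$.

First let $\lambda\to0$. The function $\psi_\lambda(\vec x)=\lambda^2\psi(\lambda\vec x)$ solves the same equation as $\psi$. By (\ref{ansatz}), the pullback of $H$ is $\lambda^{-1}H_{f_\lambda}$ with $f_\lambda=\rho e^{s\psi_\lambda}$. By (\ref{psibound}) we have $\psi_\lambda=O(\lambda^{1/2})$ on compact subsets of $\C^5\setminus\{0\}$, so interior estimates give $\psi_\lambda\to0$ in $C^\infty_{loc}$. Thus $H_{f_\lambda}$ converges smoothly to the conical metric $H_\rho$, and its curvature stays bounded on the unit sphere. Scaling back, $|F_H|=O(\rho^{-2})$ near the origin, which is square integrable in real dimension 6.

Now let $\lambda\to\infty$. By (\ref{trapped}), the function $u=\log(f/s)$ satisfies
\[
0\leq u\leq\rho/s+s^{-1/2},
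\]
and the right side is homogeneous of degree $-1$. So $U_\lambda(\vec x)=\lambda u(\lambda\vec x)$ is locally bounded on $\C^3\setminus L$, uniformly in $\lambda$. By (\ref{uequation}),
\[
\Lap U_\lambda=-\lambda^{-1}|z|^2s^{-3}e^{-2U_\lambda/\lambda},
\]
so the derivatives of $U_\lambda$ are locally uniformly bounded as well. The form $\beta$ pulls back to $\lambda^{-1}\beta$. Hence the pullback of the connection matrix (\ref{connection}) is $O(\lambda^{-1})$ in $C^k_{loc}(\C^3\setminus L)$ for every $k$. Since $L$ has real codimension 4, the tangent cone at infinity is the trivial flat connection.
\end{proof}

\begin{rmk}
The proof also identifies the \emph{tangent cone at the origin} as the cone of Example \ref{cone}, with a rate. Indeed $N(\cdot,0)=0$, so $\psi_\lambda$ solves a linear equation $\tLap\psi_\lambda=V_\lambda\psi_\lambda$ with $V_\lambda$ bounded in every $C^k_{loc}$. Therefore $H_{f_\lambda}-H_\rho=O(\lambda^{1/2})$ in every $C^k_{loc}$ as $\lambda\to0$. In \cite{Li}, polynomial convergence is deduced from \cite{JSW}.
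\end{rmk}

\subsection{Comparison with the monad metric}

The proof of Theorem \ref{main} is complete. We now recover its quantitative form \cite[Theorem 2.2]{Li}, which shows in particular that $H$ is the same metric as Li's.

Put $\mu=\sqrt{\rho^2+1}$. Li's reference metric $H_0$ is induced by the metric $\text{diag}(\mu^{-1},\mu^{-1},1,1)$ on the middle term of the monad
\[
\underline\C\xrightarrow{(x,y,1,0)^t}\underline{\C^4}\xrightarrow{(-y,x,0,z)}\underline\C ,
\]
whose cohomology is identified with $E$ by $v\mapsto[(-v_2,v_1,0,v_3)]$. Project orthogonally to $(x,y,1,0)$, and use the identity $|\bar yv_1-\bar xv_2|^2=s(|v_1|^2+|v_2|^2)-|zv_3|^2$ on $E$. This gives
\begin{equation}\label{H0}
H_0(v,v)=\frac{|v_1|^2+|v_2|^2+w_0|v_3|^2}{f_0},\qquad f_0=s+\mu,\quad w_0=s+\mu+\frac{|z|^2}\mu .
\end{equation}
By (\ref{ansatz}), $H$ has the same form, with $f$ and $w=(f^2-|z|^2)/s$ in place of $f_0$ and $w_0$.

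\begin{thm}[Li]\label{refined}
Let $\sigma=|x|+|y|+|z|^{1/2}$. On $\{\rho\geq1\}$, for every $k\geq0$,
\begin{equation}\label{decay}
|\nabla_{H_0}^k\log(H_0^{-1}H)|\leq C_k\,\sigma^{-k}\rho^{-1}\max\big(1,\log(\rho/\sigma)\big).
\end{equation}
No other HYM metric on $E$ with locally finite $L^2$ curvature satisfies (\ref{decay}).
\end{thm}

\begin{proof}
On $\{\rho\geq1\}$ we have $\rho\leq m\leq2\rho^2$ and $s+|z|\leq m\leq2(s+|z|)$. So the right side of (\ref{decay}) is comparable to $m^{-k/2}G$, where
\[
G=\ell/\rho,\qquad \ell=4+\log(\rho^2/m)\geq3 .
\]
Write $f=me^{s\xi}$, so that $\xi=\psi-\psi_-$ is smooth and $0\leq\xi\leq m^{-3/2}$. By (\ref{uequation}) and (\ref{Qm}),
\begin{equation}\label{eta}
\Lap(s\xi)=\frac{|z|^2}{m^2}\cdot\frac{1-e^{-2s\xi}}s-\frac s{4\rho m^2}\geq-\frac1{\rho m}.
\end{equation}

\emph{The pointwise bound.} The function $\ell$ increases along rays from the origin, so $\langle\partial\rho^{-1},\partial\ell\rangle\leq0$. Also $\Lap\rho^{-1}=-\frac34\rho^{-3}$, and $\Lap\ell\leq2\rho^{-2}-m^{-1}$ by (\ref{Qm}). Hence
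\[
\Lap G\leq-\frac1{\rho m}+\frac{2-\frac34\ell}{\rho^3}\leq-\frac1{\rho m}.
\]
Thus $s\xi-G$ is subharmonic on $\{\rho\geq1\}\subset\C^3$. Since $0\leq s\xi\leq\rho^{-1/2}$, it is negative on the unit sphere and tends to zero at infinity. We conclude that $s\xi\leq G$.

\emph{Derivatives.} Write $\phi=O_*(g)$ if $|\nabla^k\phi|\leq C_km^{-k/2}g$ on $\{\rho\geq1\}$ for all $k\geq0$. It suffices to check such bounds near points $P$ with $\rho(P)\geq2$. Put $\delta=m(P)^{1/2}$, and let $B$ be the ball of radius $c\delta$ about $P$, with $c>0$ small and fixed. On $B$ the functions $\rho$, $m$, $G$ are comparable to their values at $P$. By (\ref{shift}), the equation in (\ref{eta}) becomes, on $\C^5$,
\[
\tLap\xi=\frac{|z|^2}{m^2}\cdot\frac{1-2s\xi-e^{-2s\xi}}{s^2}-\frac{2(s+2\rho+1)}{m^2}\,\xi-\frac1{4\rho m^2}.
\]
Here $s,z,\rho=O_*(m)$, while $m^{-1}=O_*(m^{-1})$ and $\rho^{-1}=O_*(\rho^{-1})$. After rescaling $B$ to unit size, this is a semilinear equation for the bounded function $\delta^2\xi$, with smooth bounds independent of $P$. Interior estimates give $\xi=O_*(m^{-1})$. The equation can now be read as a linear one,
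\[
\tLap\xi=V\xi+O_*(\rho^{-1}m^{-2}),\qquad V=O_*(m^{-1}).
\]
We know $0\leq\xi\leq G/s$, and $1/s$ is locally square integrable on $\C^4$. So the root mean square of $\xi$ over $B$ is at most $CG(P)/\delta^2$. The linear interior $L^2$ estimates \cite[Theorem 8.10]{GT} and Sobolev embedding, on the rescaled ball, give $\xi=O_*(G/m)$. Consequently
\[
\begin{split}
f-f_0&=m(e^{s\xi}-1)+\rho-\mu=O_*(mG),\\
w-w_0&=m^2\,\frac{e^{2s\xi}-1}s+2(\rho-\mu)+1+\frac{1+s}\mu=O_*(mG).
\end{split}
\]
Moreover each of $f,f_0,w,w_0$ is $O_*(m)$ and at least $m$.

Now take $P\in\C^3$, and use the fibre coordinates $(v_1/\delta,v_2/\delta,v_3)$ over $B\cap\C^3$. In these coordinates $E$ is the kernel of $(x/\delta,y/\delta,z/\delta^2)$. The three entries are $O_*(1)$ there. Since $s+|z|\geq m/2$ and $c$ is small, one of them is uniformly bounded away from zero. Eliminating the corresponding coordinate gives a holomorphic frame of $E$. By (\ref{H0}), the matrices of $H$ and $H_0$ in this frame are uniformly positive and $O_*(1)$, and they differ by $O_*(G)$. So $\log(H_0^{-1}H)=O_*(G)$, and the connection matrix of $H_0$ is $O_*(m^{-1/2})$. This proves (\ref{decay}).

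\emph{Uniqueness.} We use subharmonicity, as Li does, and quote two standard facts. First, for HYM metrics $H,H'$ on a rank 2 bundle, the function
\[
\theta=\Tr(H^{-1}H')+\Tr(H'^{-1}H)-4\geq0
\]
is subharmonic \cite{Donaldson85}. Second, if a holomorphic bundle over a punctured ball in $\C^3$ has a HYM metric with $L^2$ curvature, then each holomorphic section has bounded norm near the puncture \cite[Theorem 2]{BandoSiu}.

Let $H'$ be a HYM metric with locally finite $L^2$ curvature satisfying (\ref{decay}). Apply the second fact to the sections $v_1,v_2,v_3$ of $E^*$, and to the generators $(-y,x,0)$, $(z,0,-x)$, $(0,-z,y)$ of $E$. This gives
\[
C^{-1}|v|^2\leq H'(v,v)\leq C\rho^{-2}|v|^2
\]
near the origin, where $H(v,v)$ is comparable to $|v|^2/\rho$. So $\theta=O(\rho^{-1})$ at the origin, while $\theta\to0$ at infinity. By the maximum principle, $\theta$ lies below the harmonic function $\epsilon(1+\rho^{-4})$ for every $\epsilon>0$. Hence $\theta=0$ and $H'=H$.
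\end{proof}

The brevity of this construction is due to symmetry, which makes the off-diagonal part of the HYM equation hold automatically. For sheaves without such symmetry one still needs general existence theory, such as the Dirichlet theorem in \cite{Li}, which we have neither used nor reproved.

\end{document}
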